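\documentclass[10pt]{amsart}
\usepackage{amssymb,amsmath}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}{Remark}[section]
\numberwithin{equation}{section}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\T}{\mathbb T}
\newcommand{\Z}{\mathbb Z}
\newcommand{\D}{\mathcal D}

\begin{document}

\title[Level curves of the density of states]{Level curves of the density of states for the almost Mathieu operator: an arithmetic criterion}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the curves in the coupling--energy plane along which the integrated density of states of the almost Mathieu operator is constant. Away from the critical coupling, all of them are $C^\infty$ if and only if $\beta(\alpha)=0$. For such frequencies we find a necessary and sufficient arithmetic condition for a given curve to be analytic at a given coupling. This answers a question of Gorodetski and Kleptsyn.
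\end{abstract}
\maketitle

\section{Introduction}

Let $\alpha$ be irrational and $v(\theta)=2\cos2\pi\theta$. The almost Mathieu operator acts on $\ell^2(\Z)$ by
\begin{align}
(H_{\lambda,\theta}u)(x)=u(x+1)+u(x-1)+\lambda v(\theta+x\alpha)u(x).
\end{align}
For $\lambda>0$, let $\Sigma_\lambda$ be its spectrum and $N_\lambda$ its integrated density of states (IDS). By a \emph{level curve} of level $\nu$ we mean either of the functions
\[
f(\lambda)=\min\{E:N_\lambda(E)\ge\nu\}\quad(0<\nu\le1),\qquad f(\lambda)=\max\{E:N_\lambda(E)\le\nu\}\quad(0\le\nu<1).
\]
The two coincide unless they are the edges of a gap, which requires $\nu\in\alpha\Z+\Z$. Every point of $\Sigma_\lambda$ lies on a level curve, so these curves describe how the spectrum moves with the coupling. They are also the curves of constant rotation number, and play the role of Arnold tongues for the Schr\"odinger cocycle.

Level curves are Lipschitz for trivial reasons. Better regularity has been studied mainly for gap edges with Diophantine frequency, where the cocycle is reducible. For the quasiperiodic Hill equation at small coupling, Broer, Puig and Sim\'o \cite{bps} proved that gap edges are smooth, and Puig and Sim\'o \cite{ps} that they are analytic. Damanik and Li \cite{dl} obtained analyticity in the subcritical region for Jacobi and CMV matrices. Reducibility is also the natural tool when $\nu$ is Diophantine with respect to $\alpha$. It fails, however, for a generic $\nu$, and the corresponding curve is then approached exponentially fast by gaps of exponentially small size.

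Recently Gorodetski and Kleptsyn \cite{gk} showed that the measure of the part of $\Sigma_\lambda$ between two gaps is analytic in $\lambda\ne1$. They asked \cite[Section 1.4]{gk} whether a curve corresponding to a given value of the IDS is smooth, or even analytic. We show that both properties can fail, and that both are governed by arithmetic. With $\beta(\alpha)$ defined in (\ref{beta}), we have

\begin{thm}\label{smooth}
\begin{itemize}
\item If $\beta(\alpha)=0$, every level curve is $C^\infty$ on $(0,1)\cup(1,\infty)$. On compact subsets, each derivative is bounded uniformly over all curves.
\item If $\beta(\alpha)>0$, some level curves are $C^\infty$ neither on $(0,1)$ nor on $(1,\infty)$.
\end{itemize}
\end{thm}

Analyticity depends on the level as well. Let $\mathcal R(\alpha,\nu)\subset[0,\infty]$ be the set of limit points of
\begin{align}
-\frac{\ln\|\nu+m\alpha\|_\T}{|m|}\qquad\text{as }|m|\to\infty.
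\end{align}

\begin{thm}\label{analytic}
Suppose $\beta(\alpha)=0$. Let $f$ be a level curve of level $\nu$, and $\lambda_*\in(0,1)\cup(1,\infty)$.
\begin{itemize}
\item If $|\ln\lambda_*|\notin\mathcal R(\alpha,\nu)$, then $f$ is real analytic near $\lambda_*$.
\item If $|\ln\lambda_*|\in\mathcal R(\alpha,\nu)$, then $f$ is not real analytic near $\lambda_*$.
\end{itemize}
\end{thm}

When $\beta(\alpha)=0$, we have $\mathcal R=\{0\}$ for $\nu\in\alpha\Z+\Z$. By a covering argument the same holds for all $\nu$ outside a set of Hausdorff dimension zero. By Baire's theorem, $\mathcal R=[0,\infty]$ for a dense $G_\delta$ set of $\nu$. Thus we get

\begin{cor}
Suppose $\beta(\alpha)=0$ and consider $\lambda\neq1$. All gap edges, the norm $\|H_{\lambda,\theta}\|$, and all level curves whose level is outside a set of Hausdorff dimension zero are analytic. For a dense $G_\delta$ set of levels, the curve is $C^\infty$ and nowhere analytic.
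\end{cor}

\begin{rem}
For Diophantine $\alpha$, Jitomirskaya and Liu \cite{jl} proved that $H_{\lambda,\nu/2}$ passes from singular continuous spectrum to localization at $\ln\lambda=\max\mathcal R(\alpha,\nu)$. If this number is positive and finite, the transition point is therefore the last singularity of the curve of level $\nu$. The same exponent controls the local dimension of the subcritical spectral measures \cite{lyz}.
\end{rem}

The second part of Theorem \ref{smooth} follows from a quantitative statement. Here $C^s$ is the H\"older scale.

\begin{thm}\label{liou}
Suppose $0<\beta(\alpha)\le\infty$. There is a dense $G_\delta$ set of levels for which, for every $s>1$, the level curve is not $C^s$ on any open interval contained in $\{\lambda:0<|\ln\lambda|<\frac{s-1}{2s}\beta(\alpha)\}$.
\end{thm}

The proofs for $\beta(\alpha)=0$ take place at $\lambda>1$ and use no KAM scheme. In Section \ref{local} we first show that $f(\lambda)$ is an approximate eigenvalue of $H_{\lambda,\theta}$, on every scale, for one phase $\theta$ independent of $\lambda$. The eigenfunctions are built from Bloch waves of the dual operator, as in \cite{jk,hj}, with a vanishing winding number allowing us to solve the cohomological equation. We then show that on each scale $f$ is described by at most two eigenvalues of a finite matrix. Near a resonance $m$ their splitting behaves like $(\lambda^{-2|m|}+\|\nu+m\alpha\|_\T^2)^{1/2}$. Its complex branch points stay too far from the real axis to affect smoothness, but they can accumulate on it. Two-level analysis of resonances goes back to \cite{sinai,fsw}, and our nonperturbative version relies on the Lagrange interpolation method of \cite{j,aj}. The sharp gap asymptotics of \cite{gyz} (see also \cite{lyzz}) are closely related. We need such estimates uniformly in complex $\lambda$, and prove them directly.

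Smoothness is proved in Section \ref{smoothsec} and Theorem \ref{analytic} in Section \ref{ansec}. Theorem \ref{liou} is proved in Section \ref{liousec}, by following a van Hove singularity of the periodic approximants. We do not treat $\lambda=1$. For $\beta(\alpha)>0$ we leave open the regularity of gap edges and the optimal range of couplings in Theorem \ref{liou}.

\section{Preliminaries}

For $x\in\C$ let $\|x\|_\T=\dist(x,\Z)$. Vector norms are $\ell^2$ norms unless marked otherwise, and $u^Tw=\sum u(x)w(x)$. We write $X=e^{o(n)}$ if $|\ln X|=o(n)$.

\subsection{Rational approximation}
If $p_i/q_i$ are the continued fraction approximants of $\alpha$, set
\begin{align}\label{beta}
\beta(\alpha)=\limsup_{i\to\infty}\frac{\ln q_{i+1}}{q_i}.
\end{align}
If $\beta(\alpha)=0$, then $\|m\alpha\|_\T\ge e^{-o(n)}$ for $0<|m|=O(n)$. Hence, as $m$ runs over an interval of length $O(n)$, all the numbers $\|x+m\alpha\|_\T$ except the smallest are at least $e^{-o(n)}$.

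\subsection{Duality}
The IDS is continuous, so a level curve satisfies $f(\lambda)\in\Sigma_\lambda$ and $N_\lambda(f(\lambda))=\nu$. The min-max principle gives $|f(\lambda)-f(\lambda')|\le2|\lambda-\lambda'|$. Aubry duality says that $N_\lambda(E)=N_{1/\lambda}(E/\lambda)$, whence $f(\lambda)=\lambda f(1/\lambda)$. It is thus enough to prove each statement on one side of $\lambda=1$. By \cite{bj} and the Thouless formula, the Lyapunov exponent satisfies
\begin{align}\label{LE}
L(\lambda,E)=\int\ln|E-E'|\,dN_\lambda(E')=\max(0,\ln\lambda)\qquad\text{for }E\in\Sigma_\lambda.
\end{align}

\subsection{Cocycles and determinants}
We allow complex $\lambda,E,\theta$. Let $H_J$ be the restriction of $H=H_{\lambda,\theta}$ to an interval $J=[a,b]\subset\Z$, and put $P_J=\det(H_J-E)$, $G_J=(H_J-E)^{-1}$. The entries of the $k$-step transfer matrix $T_k$ are, up to sign, such determinants. Cramer's rule reads
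\begin{align}\label{cramer}
G_J(x,y)=\pm P_{[a,x-1]}P_{[y+1,b]}/P_J,\qquad x\le y.
\end{align}

Let $\mathcal S$ be the set of $(\lambda,E)\in\C^2$, $|\lambda|>1$, for which the cocycle with real phase is not uniformly hyperbolic. Off $\mathcal S$, the operator $H-E$ has a bounded inverse, uniformly in real $\theta$, and $\frac1k\ln\|T_k\|\to L$ uniformly. For real $\lambda>1$ and $E\in\Sigma_\lambda$, we have $(\lambda,E)\in\mathcal S$, and $Hu=Eu$ has a nonzero bounded solution for some real phase \cite{jo}.

We have $L\ge\ln|\lambda|$, with equality on $\mathcal S$. Indeed, by \cite{global} the Lyapunov exponent at $\im\theta=y$ is convex and piecewise linear in $y$, with slopes in $2\pi\Z$. It equals $\ln|\lambda|+2\pi|y|$ for large $|y|$. If $L>\ln|\lambda|$ it must be constant near $y=0$, and by \cite{global} this implies uniform hyperbolicity.

Fix a compact set $\Omega\subset\{|\lambda|>1\}$, and let $L_0$ and $L_1$ be the minimum and maximum of $\ln|\lambda|$ on $\Omega$. By uniform upper semicontinuity \cite{fu} and compactness, for each $\epsilon>0$ there are $w_\epsilon\in(0,1)$ and $C_\epsilon$ such that
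\begin{align}\label{upper}
\|T_k\|\le C_\epsilon(|\lambda|e^\epsilon)^k,\qquad|P_J|\le C_\epsilon(|\lambda|e^\epsilon)^{|J|}
\end{align}
within distance $2w_\epsilon$ of the set $\{(\lambda,E,\theta):\lambda\in\Omega,\ (\lambda,E)\in\mathcal S,\ \theta\in\R\}$. Triples within distance $w_\epsilon$ of this set will be called \emph{$\epsilon$-tame}. For them, (\ref{cramer}) and (\ref{upper}) give
\begin{align}\label{trial}
|P_J|\le C_\epsilon^2|J|(|\lambda|e^\epsilon)^{|J|}\,\|(H_J-E)\psi\|\qquad\text{for every unit vector }\psi\in\C^J.
\end{align}

\subsection{Lagrange interpolation}
The following is a form of the argument of \cite{j,aj}.

\begin{lemma}\label{lagr}
Suppose $\beta(\alpha)=0$. Let $k=8\ell+1$, and let $p(\vartheta)$ be $P_{[-4\ell,4\ell]}$ at phase $\vartheta$. Consider the nodes $\Theta_i=\{\theta_i+j\alpha:j\in I_i\}$, $i=1,2$, where $|\im\theta_i|\le1$ and $I_i$ are intervals with $|I_1|+|I_2|=k+1$. Let $d_-$ be the minimum of $\|\vartheta-\vartheta'\|_\T$ over $\Theta_1\times\Theta_2$, and $d_+$ the minimum of $\|\vartheta+\vartheta'\|_\T$ over all pairs of different nodes. Then
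\[
\max_{\Theta_1\cup\Theta_2}|p|\ge|\lambda|^ke^{-o(\ell)}d_-d_+^2,
\]
where $o(\ell)$ depends only on $\alpha$.
\end{lemma}

\begin{proof}
Let $x\in\R$, let $I$ be an interval with $|I|\le k+1$, and let $j_0$ minimize $\|x+j\alpha\|_\T$ on $I$. We claim that
\begin{align}\label{sines}
\prod_{j\in I\setminus\{j_0\}}|2\sin\pi(x+j\alpha)|\ge e^{-o(k)}.
\end{align}
Take $q_i\le k<q_{i+1}$. By \cite[Lemma 9.7]{aj}, the product over $q_i$ consecutive integers, with its smallest factor removed, lies between $q_i^{-C}$ and $q_i^C$. Each factor in (\ref{sines}) is at least $1/(Cq_{i+1})$. Cut $I$ into blocks of length $q_i$ and complete the last one. By unique ergodicity the added factors contribute at most $e^{o(q_i)}$. As $\ln q_{i+1}=o(q_i)$, the claim follows. Adding an imaginary part to $x$ only increases the factors.

By reflection symmetry, $p$ is a polynomial of degree $k$ in $v(\vartheta)$ with leading coefficient $\lambda^k$. Hence, if $d_\pm>0$,
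\[
\lambda^k=\sum_\vartheta p(\vartheta)\prod_{\vartheta'\ne\vartheta}\big(v(\vartheta)-v(\vartheta')\big)^{-1}.
\]
Since $|v(\vartheta)-v(\vartheta')|=|2\sin\pi(\vartheta-\vartheta')|\,|2\sin\pi(\vartheta+\vartheta')|$, each product splits into four products along progressions. Apply (\ref{sines}) to them. The omitted factors contribute at least $cd_-d_+^2$.
\end{proof}

\subsection{Function theory}\label{fn}
We will use three standard facts.

\emph{Two constants theorem.} Let $h$ be holomorphic on a disc centered on $\R$, with $|h|\le B$, and $|h|\le\eta\le B$ on the real diameter. Then $|h|\le\eta^\omega B^{1-\omega}$ on the concentric disc of relative radius $a$. Here $\omega=\omega(a)\to1$ as $a\to0$, and $\omega(1/4)>1/2$.

\emph{Patching.} Let $\D$ be a disc of radius at most $1$ and let $\rho\le1$. Suppose that for each $\lambda_0\in\D$ we are given a holomorphic function on $\D\cap\{|\lambda-\lambda_0|<\rho\}$, and that any two of these differ by at most $\eta$ on their common domain. Then some holomorphic function on $\D$ is within $C\eta/\rho$ of all of them. To see this, glue by a partition of unity and subtract the Cauchy transform of the $\bar\partial$-derivative.

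\emph{Compactness} \cite[Section 3.2]{ho}. Let $h_n$ be subharmonic on a disc, uniformly bounded above, and bounded below at one point. Then a subsequence converges to a subharmonic $h$ in $L^1_{\rm loc}$, and also in $L^1$ on compact segments. Along it, $\limsup h_n\le h$ everywhere.

\section{Local structure of level curves}\label{local}

In Sections \ref{local}--\ref{ansec} we assume $\beta(\alpha)=0$ and $|\lambda|>1$.

\subsection{Preparation}
Fix $0<\epsilon<L_0/100$ and $A\ge1$. In this subsection $(\lambda,E,\theta)$ is $\epsilon$-tame and $\ell$ is large, depending only on $\alpha,\Omega,\epsilon,A$.

An interval $J$ with $|J|=8\ell+1$ is \emph{good} if $|P_J|\ge|\lambda|^{|J|}e^{-\epsilon\ell}$. A site $y$ is \emph{regular} if it lies within $3\ell$ of the center of a good interval, and \emph{singular} otherwise. For good $J$, (\ref{cramer}) and (\ref{upper}) give $|G_J(x,y)|\le\frac12e^{10\epsilon\ell}|\lambda|^{-|x-y|-1}$. Let $y_\pm$ be the two sites adjacent to $J$, and put $\kappa=\ln|\lambda|-11\epsilon$. If $y\in J$ is at distance at least $\ell$ from $y_\pm$, then every sequence $u$ satisfies
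\begin{align}\label{poisson}
|u(y)|\le\frac14\sum_\pm e^{-\kappa|y-y_\pm|}|u(y_\pm)|+\frac12e^{11\epsilon\ell}\max_J|(H-E)u|.
\end{align}
In particular,
\begin{align}\label{peak}
\text{if }\|(H-E)u\|_\infty<e^{-11\epsilon\ell}\|u\|_\infty,\text{ every maximum point of }|u|\text{ is singular.}
\end{align}

A finite interval $\Lambda$ is \emph{admissible} if its first $8\ell+1$ sites form a good interval, and so do its last $8\ell+1$ sites.

\begin{lemma}\label{decay}
Let $\Lambda$ be admissible or $\Lambda=\Z$, and let $S\subset\Lambda$ contain all singular sites of $\Lambda$. For bounded $u$ on $\Lambda$,
\[
|u(y)|\le e^{-\kappa\dist(y,S)}\sup_S|u|+e^{11\epsilon\ell}\sup\{|(H_\Lambda-E)u(x)|:\dist(x,\Lambda\setminus S)\le8\ell\}.
\]
\end{lemma}

\begin{proof}
Extend $u$ by zero. Then (\ref{poisson}) holds at each $y\in\Lambda\setminus S$ with some $J\subset\Lambda$. For $y$ within $7\ell$ of an end of $\Lambda$ we use the good interval at that end, for which the outer boundary term vanishes. Now iterate, stopping whenever $S$ is reached. Each step reduces the total weight by at least a half.
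\end{proof}

\begin{lemma}\label{cluster}
Let $W$ be an interval. Let $m$ minimize $\|2\theta+m\alpha\|_\T$ over an interval of length at most $A\ell$ that contains $W+W+[-6\ell,6\ell]$. If $y,y'\in W$ are singular and $|y-y'|>6\ell$, then
\[
|y+y'-m|\le6\ell\quad\text{and}\quad\|2\theta+m\alpha\|_\T\le e^{-\epsilon\ell/3}.
\]
\end{lemma}

\begin{proof}
We may assume $|y-m/2|\le|y'-m/2|$, so that $|2y'-m|>6\ell$. Let $I_1$ consist of $3\ell+1$ consecutive integers starting at $y$ and going away from $m/2$. Let $I_2$ consist of $5\ell+1$ consecutive integers within $3\ell$ of $y'$. Apply Lemma \ref{lagr} with $\theta_1=\theta_2=\theta$. We have $d_-\ge e^{-o(\ell)}$, and $|p|<|\lambda|^ke^{-\epsilon\ell}$ at all nodes. Hence $d_+\le e^{-\epsilon\ell/3}$. This gives the second inequality, and shows that two different elements of $I_1\cup I_2$ add up to $m$. By construction they cannot lie in the same $I_i$, which gives the first.
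\end{proof}

\begin{lemma}\label{count}
Let $\Lambda$ be admissible and $|\Lambda|\le A\ell$. Suppose its singular sites lie within distance $R\ge\ell$ of a set of $r$ points of $\Lambda$. Then the $(r+1)$-st smallest singular value of $H_\Lambda-E$ is at least $\zeta=(|\lambda|e^{2\epsilon})^{-2R}$.
\end{lemma}

\begin{proof}
Otherwise $\|(H_\Lambda-E)u\|\le\zeta\|u\|$ on a subspace $V$ of dimension $r+1$. Summing from the left end of $\Lambda$ gives
\[
|u(y+1)w(y)-u(y)w(y+1)|\le2\zeta\|u\|\|w\|,\qquad u,w\in V.
\]
So the second singular value of the map $V\ni u\mapsto(u(y),u(y+1))$ is at most $\sqrt{2\zeta}$, and the map has norm at most $\sqrt{2\zeta}$ on a hyperplane. Take a unit vector $u$ in the $r$ hyperplanes corresponding to the given points. By (\ref{upper}) and variation of constants, $|u|\le C|\Lambda|e^{-\epsilon R}$ at all singular sites. Lemma \ref{decay} then gives $\|u\|_\infty<|\Lambda|^{-1/2}$, which is impossible.
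\end{proof}

\begin{rem}\label{stable}
By the resolvent identity, (\ref{poisson}) remains valid, with the same $J$, if $\lambda,E,\theta$ are changed by at most $e^{-10L_1\ell}$. So do Lemmas \ref{decay} and \ref{count}, with the singular sites and admissible intervals of the original triple.
\end{rem}

\subsection{Approximate eigenfunctions}

\begin{prop}\label{approx}
Let $I\subset(1,\infty)$ be a compact interval. There is $c_0>0$ such that the following holds for all large $n$, uniformly in $\lambda\in I$ and $E\in\Sigma_\lambda$. For $\theta=(N_\lambda(E)-1)/2$ there is a real unit vector $\psi$, supported in $[-n,n]$, with $\|(H_{\lambda,\theta}-E)\psi\|\le e^{-c_0n}$.
\end{prop}

\begin{proof}
Take $\Omega=I$ and $\epsilon=L_0/200$. For $\im z>0$, let $w$ be the solution of the dual equation
\[
\lambda\big(w(j+1)+w(j-1)\big)+v(x+j\alpha)w(j)=zw(j)
\]
that decays at $+\infty$. The function $\mathfrak m(x)=w(1)/w(0)$ is analytic in $(\lambda,z,x)$ and takes values in the lower half-plane for real $x$. Its winding number is therefore zero. As $\beta(\alpha)=0$, we can solve the cohomological equation for $\log\mathfrak m$ (compare \cite{aj} and \cite[Lemma 3.2]{hj}). By the Thouless formula and duality, we obtain
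\[
\mathfrak m(x)=e^{2\pi i\vartheta(z)}\frac{\varphi(x+\alpha)}{\varphi(x)},\qquad\vartheta(z)=\frac i{2\pi}\int\log\frac{z-E'}\lambda\,dN_\lambda(E').
\]
Here $\varphi$ is analytic in $x$, and is continuous in $(\lambda,z)$ when normalized by $\int\log\varphi=0$. Since $\lambda\mathfrak m(x)+\lambda/\mathfrak m(x-\alpha)+v(x)=z$, the Fourier coefficients of $\varphi$ form an eigenvector of $H_{\lambda,\vartheta(z)}$ with eigenvalue $z$.

For $z=E+iy$, call this eigenvector $u_y$, and let $x_y$ be a maximum point of $|u_y|$. Write $\theta_y=\vartheta(z)$, $\eta=\im\theta_y$ and $y=e^{-K}$. By (\ref{LE}), $\theta_y\to\theta$ as $y\to0$, and $\eta\ge cy^2$. By Dini's theorem $\eta\to0$ uniformly, so all triples below are $\epsilon$-tame for large $K$.

\emph{Step 1: $|\theta_y-\theta|\le y^c$.} Let $\ell=\lfloor K/L_0\rfloor$. By (\ref{peak}), $x_y$ is singular for $(\lambda,E,\theta_y)$. A bounded solution at energy $E$, together with (\ref{poisson}), provides a real phase $\theta'$ for which $0$ is singular. Apply Lemma \ref{lagr} with $\theta_1=\theta_y$, $I_1=x_y+[-3\ell,3\ell]$ and $\theta_2=\theta'$. Choose $I_2=[0,2\ell]$ or $[-2\ell,0]$, so that no two different elements add up to the minimizer of $\|2\theta'+m\alpha\|_\T$ over $|m|\le4\ell$. Then $d_\pm\ge\min(\eta,e^{-o(\ell)})$, and so $\eta\le e^{-\epsilon\ell/4}$. By the Schwarz--Pick lemma $|\vartheta'(z)|\le\eta/y$, and we integrate in $y$.

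\emph{Step 2: there is $C_1$ such that}
\begin{align}\label{loc}
|u_y(x)|\le e^{-c|x-x_y|}\|u_y\|_\infty\qquad\text{for }X:=|x-x_y|\ge C_1K.
\end{align}
Use the triple $(\lambda,z,\theta_y)$, with $\ell=\lfloor X/12\rfloor$ and $W=x_y+[-2X,2X]$. The site $x_y$ is singular. If $C_1$ is large, then $\|2\theta_y+m\alpha\|_\T\ge2\eta>e^{-\epsilon\ell/3}$ for all $m$. By Lemma \ref{cluster}, all singular sites of $W$ lie within $6\ell$ of $x_y$. Now apply Lemma \ref{decay}, with $S$ consisting of these sites and $\Z\setminus W$.

\emph{Step 3: $|x_y|\le C_2K$.} Let $y'$ decrease from $e^{-K}$ to $e^{-2K}$. By Step 1 and (\ref{peak}), all $x_{y'}$ are singular for the single triple $(\lambda,E,\theta)$ at the scale $\ell=\lfloor c'K\rfloor$, if $0<c'<C_1$ is small. By (\ref{loc}) and continuity of $u_{y'}$, the jumps of $x_{y'}$ are at most $2C_1K$. By Lemma \ref{cluster}, the singular sites within $100C_1K$ of $x_y$ are covered by two intervals of length $12\ell$. So $x_{y'}$ stays within $30C_1K$ of $x_y$. For a fixed value of $K$, $x_y$ is bounded by compactness. Summing over dyadic values of $K$ proves the claim.

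Finally, take $K=n/(2C_1+2C_2)$ and restrict $u_y$ to $[-n,n]$. By Steps 1--3, its real or imaginary part, once normalized, is the required vector.
\end{proof}

\subsection{The nearby eigenvalues}
For real $\theta$, we call $(\lambda,E,\theta)$ \emph{$(n,c)$-centered} if for every integer $k\in[\sqrt n,n]$ there is a unit vector $\psi$, supported in $[-k,k]$, with
\begin{align}\label{centered}
\|(H-E)\psi\|\le e^{-ck},\qquad|\psi^T\psi|\ge e^{-ck/10}.
\end{align}
The triples of Proposition \ref{approx} are $(n,c_0)$-centered for all large $n$.

Consider a sequence $n\to\infty$ and real phases $\theta$ that may depend on $n$. Let $m$ minimize $\|2\theta+m\alpha\|_\T$ over $|m|\le5n$, and write
\[
\theta=\theta^*+t,\qquad2\theta^*+m\alpha\in\Z,\qquad2|t|=\|2\theta+m\alpha\|_\T.
\]
After passing to a subsequence, $|m|/n\to\mu\in[0,5]$ and $-\frac1n\ln|t|\to\delta\in[0,\infty]$. The sequence is \emph{resonant} if $\mu$ and $\delta$ are both positive, and \emph{nonresonant} otherwise. The reflection $x\mapsto m-x$ conjugates $H_{\lambda,\theta^*+\tau}$ to $H_{\lambda,\theta^*-\tau}$. The words even and odd will refer to this reflection.

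\begin{prop}\label{main}
Fix $c>0$ and $M\ge100$. Along such a sequence, let $(\lambda_0,E_0,\theta)$ be $(n,c)$-centered, with $\lambda_0\in\Omega$. There are an interval $\Lambda$ and radii $\rho,\rho_1=e^{-o(n)}$, with $\rho\le\rho_1/n^2\le n^{-2}$, such that the following holds for $|\lambda-\lambda_0|<\rho$. The radii and the $o(n)$ terms are uniform in $\lambda_0,E_0$.
\begin{enumerate}
\item We have $\|(H_\Lambda-z)^{-1}\|\le e^{o(n)}$ on the annulus $\rho_1/4\le|z-E_0|\le\rho_1$. Call the eigenvalues enclosed by it \emph{inner}, and let $\chi$ be the monic polynomial having them as roots. For $|z-E_0|\le\rho_1$ and every unit vector $\psi\in\C^\Lambda$,
\begin{align}\label{capture}
|\chi(z)|\le e^{o(n)}\|(H_\Lambda-z)\psi\|.
\end{align}
\item In the nonresonant case, $\Lambda$ has endpoints $\pm2n+o(n)$ and $\chi(z)=z-e(\lambda)$, with $e$ holomorphic. The unit eigenvector satisfies $|u(x)|\le|\lambda|^{-|x|}e^{o(n)}$ and $|u^Tu|\ge e^{-o(n)}$.
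\item In the resonant case, $\Lambda$ is symmetric, with endpoints $m/2\pm Mn+o(n)$, and (1) holds at all phases $\theta^*+\tau$ with $|\tau|<\rho$. Moreover $\chi(z)=(z-e_0)^2-D$, where $e_0$ and $D$ are bounded holomorphic functions of $(\lambda,\tau)$, even in $\tau$. Unit inner eigenvectors satisfy $|u(x)|\le|\lambda|^{-\dist(x,\{0,m\})}e^{o(n)}$. At $\tau=0$ there is one even inner eigenvalue $e^+$ and one odd inner eigenvalue $e^-$.
\item In the resonant case, $D(\lambda,t)=D(\lambda,0)+t^2\sigma(\lambda)$, where
\begin{align}\label{split}
|D(\lambda,0)|=|\lambda|^{-2|m|}e^{o(n)},\qquad|\sigma(\lambda)|=e^{o(n)}.
\end{align}
Both $D(\lambda,0)$ and $\sigma(\lambda)$ are positive for real $\lambda$. If $|D(\lambda,t)|\ge(|t|+|\lambda|^{-|m|})^2e^{-o(n)}$, then the unit inner eigenvectors at $\tau=t$ satisfy $|u^Tu|\ge e^{-o(n)}$.
\end{enumerate}
\end{prop}

\begin{proof}
By (\ref{centered}), $\dist((\lambda_0,E_0),\mathcal S)\to0$ uniformly. We can therefore let $\epsilon\to0$ and $\ell/n\to0$ so slowly that $\ell\ge\sqrt n$ and Lemmas \ref{decay}--\ref{count} apply to intervals of length $O(n)$. In the nonresonant case we also arrange that $|m|\le\ell$ or $2|t|>e^{-\epsilon\ell/3}$, and work at the phase $\theta$. In the resonant case we work at the phase $\theta^*$. For $k=o(n)$ this change of phase at most doubles the first bound in (\ref{centered}).

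By (\ref{centered}) with $k=\ell$ and by (\ref{peak}), there is a singular site in $[-\ell,\ell]$. Apply Lemma \ref{cluster}. In the nonresonant case, all singular sites of $[-2.1n,2.1n]$ lie within $8\ell$ of $0$, and we set $r=1$. In the resonant case, all singular sites of $[-2Mn,2Mn]$ lie within $8\ell$ of $\{0,m\}$, and we set $r=2$. Hence there is an admissible $\Lambda$ with the stated endpoints. In the resonant case we choose one end and reflect it. By Lemma \ref{count}, the $(r+1)$-st smallest singular value of $X=H_\Lambda-E_0$ is at least $\rho_0=e^{-20L_1\ell}$.

\emph{Step 1: proof of (1)--(3).} Put $k=\lfloor\sqrt{\ell n}\rfloor$ and $K=e^{ck/10}=e^{o(n)}$, and note that $\ell=o(k)$. Let $\psi_1$ be the vector in (\ref{centered}). If $r=2$, let $\psi_2$ be its reflection, whose support is disjoint from that of $\psi_1$. The projection $\Pi_0=\sum_i\psi_i\psi_i^T/\psi_i^T\psi_i$ has norm at most $K$. As $X^T=X$, the matrix $X_0=(1-\Pi_0)X(1-\Pi_0)$ satisfies $\|X-X_0\|\le CK^2e^{-ck}$.

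Let $w\in\ker\Pi_0$ be a unit vector. The span of $w$ and the $\psi_i$ contains a unit vector $\xi$ with $\|X\xi\|\ge\rho_0$. Since $(1-\Pi_0)\xi$ is a multiple of $w$ of norm at most $2K$, we get $\|X_0w\|\ge\rho_0/(3K)$.

Set $\rho_1=\rho_0/(6K)$ and $\rho=\rho_1/(Kn^2)$. Then $X_0$ has exactly $r$ eigenvalues in $|z|\le\rho_1$, all equal to zero. Its resolvent is bounded by $6K/\rho_1$ for $\rho_1/4\le|z|\le\rho_1$. Because $K^4e^{-ck}/\rho_0\to0$, this bound (doubled) and the eigenvalue count survive the passage from $X_0$ to $X$, and the subsequent change of $\lambda$ and $\tau$ by less than $\rho$. At $\tau=0$ all these perturbations commute with the reflection, so one inner eigenvalue is even and one is odd.

The Riesz projection $\Pi$ for the inner eigenvalues is holomorphic in the parameters, and $\|\Pi\|\le e^{o(n)}$. This gives the holomorphy of $e$, $e_0$ and $D$. Evenness in $\tau$ follows by reflection. The functions $\chi(z)(H_\Lambda-z)^{-1}$ and $(H_\Lambda-z)^{-1}(1-\Pi)$ are holomorphic for $|z-E_0|\le\rho_1$. By the maximum principle they are bounded there by $e^{o(n)}$, which proves (\ref{capture}). The decay of eigenvectors follows from Lemma \ref{decay} and Remark \ref{stable}. For a simple eigenvalue the spectral projection is $uu^T/u^Tu$, of norm $1/|u^Tu|$. This completes (2) and (3).

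\emph{Step 2: the splitting at $\tau=0$.} Let $u^\pm$ be unit eigenvectors for $e^\pm$. They are orthogonal, so the second smallest singular value of $H_\Lambda-e^+$ is at most $|e^+-e^-|$. Lemma \ref{count}, with the single point $\lfloor m/2\rfloor$ and $R=|m|/2+9\ell$, gives $|e^+-e^-|\ge|\lambda|^{-|m|}e^{-o(n)}$.

For the opposite bound, consider the odd vector $w(x)=\operatorname{sgn}(x-m/2)u^+(x)$, whose norm is $1-o(1)$. The vector $(H_\Lambda-e^+)w$ is supported within distance $1$ of $m/2$. There both it and $u^-$ are at most $|\lambda|^{-|m|/2}e^{o(n)}$. Hence
\[
|e^--e^+|\,|(u^-)^Tw|=|(u^-)^T(H_\Lambda-e^+)w|\le|\lambda|^{-|m|}e^{o(n)}.
\]
By the bound on $(H_\Lambda-e^+)^{-1}(1-\Pi)$, we have $\|\Pi w\|\ge1/2$. On odd vectors $\Pi=u^-(u^-)^T/(u^-)^Tu^-$, so $|(u^-)^Tw|\ge e^{-o(n)}$. This proves the first estimate in (\ref{split}). Positivity of $D(\lambda,0)$ for real $\lambda$ follows from self-adjointness.

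\emph{Step 3: the coefficient $\sigma$.} The function $\sigma(\lambda,\tau)=(D(\lambda,\tau)-D(\lambda,0))/\tau^2$ is holomorphic and bounded by $C\rho^{-2}$. Let $\ell'=\lfloor|m|/100\rfloor$ and $\tau_1=|\lambda|^{-\ell'/3}$. An inner eigenvector at $\tau=\tau_1$ has at least a third of its mass within $\ell'$ of $0$, or within $\ell'$ of $m$. Replacing $\tau_1$ by $-\tau_1$ if necessary, we may assume the former.

Restrict this eigenvector, and also $u^+$, to $[-\ell',\ell']$. By evenness, $|e_0(\lambda,\tau_1)-e_0(\lambda,0)|\le\tau_1^2e^{o(n)}$. Using Step 2, we obtain at both phases $\theta^*$ and $\theta^*+\tau_1$ a unit vector $\psi$, supported in $[-\ell',\ell']$, with
\[
\|(H-e^+)\psi\|\le\zeta:=C|D(\lambda,\tau_1)|^{1/2}+\tau_1^2e^{o(n)}.
\]
Apply Lemma \ref{lagr} at the scale $\ell'$ and energy $e^+$ to these two phases, with $I_1=I_2=[-2\ell',2\ell']$. By (\ref{trial}), $|p|\le|\lambda|^{8\ell'+1}\zeta e^{o(n)}$ at all nodes. We have $d_-=|\tau_1|$, and $d_+\ge e^{-o(n)}$ because $m\notin I_1+I_2$. Thus $\zeta\ge|\tau_1|e^{-o(n)}$, that is, $|D(\lambda,\tau_1)|\ge\tau_1^2e^{-o(n)}$.

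Since $D(\lambda,0)$ is exponentially smaller than $\tau_1^2$, we get $|\sigma(\lambda,\tau_1)|\ge e^{-o(n)}$. For real $\lambda$ we have $D(\lambda,\tau_1)\ge0$, so $\sigma(\lambda,\tau_1)>0$. By Cauchy's estimate, $\sigma(\lambda):=\sigma(\lambda,t)$ is exponentially close to $\sigma(\lambda,\tau_1)$. This completes (\ref{split}).

Finally, $Y(\tau)=(H_\Lambda-e_0)\Pi$ is holomorphic and bounded by $e^{o(n)}$. The even and odd parts of $\Pi$ at $\tau=0$ have norm at most $\|\Pi\|$, so $\|Y(0)\|\le|\lambda|^{-|m|}e^{o(n)}$. Hence $\|Y(t)\|\le(|t|+|\lambda|^{-|m|})e^{o(n)}$. The two spectral projections at $\tau=t$ are $\frac12(\Pi\pm Y/\sqrt D)$, and the last assertion of (4) follows.
\end{proof}

From now on $f$ is a level curve of level $\nu$ and $\theta=(\nu-1)/2$, so that $\|2\theta+m\alpha\|_\T=\|\nu+m\alpha\|_\T$. We always take $M\ge100(1+L_1/c_0+L_1/L_0)$. Let $\lambda$ be real, with $f(\lambda)$ within $\rho_1/2$ of $E_0$. By Proposition \ref{approx} and self-adjointness,
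\begin{align}\label{real}
\dist\big(f(\lambda),\{\text{inner eigenvalues}\}\big)\le\begin{cases}e^{-c_0n}&\text{in the nonresonant case,}\\ e^{-c_0Mn/2}&\text{in the resonant case.}\end{cases}
\end{align}

\section{Smoothness. Proof of the first part of Theorem \ref{smooth}}\label{smoothsec}

Let $I\subset(1,\infty)$ be a compact interval. Let $\Omega$ be a slightly larger one, and take $c_0$ for $\Omega$.

\begin{lemma}\label{holapprox}
For every $\gamma>0$ and all large $n$, uniformly in $f$ and in $\lambda_0\in I$, there is a holomorphic function $g_n$ on $|\lambda-\lambda_0|<e^{-\gamma n}$ such that $|g_n|\le C$, and $|f-g_n|\le e^{-c_0n}$ on the real diameter.
\end{lemma}

\begin{proof}
Otherwise there is a sequence of counterexamples. Apply Proposition \ref{main} to a subsequence, with $E_0=f(\lambda_0)$. As $f$ is $2$-Lipschitz, (\ref{real}) holds for real $|\lambda-\lambda_0|<\rho$. In the nonresonant case we can take $g_n=e(\lambda)$.

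In the resonant case put $B=|t|+\lambda_0^{-|m|}\ge e^{-5L_1n}$. By (\ref{split}), $|D(\lambda,t)|\le B^2e^{o(n)}$ on the complex disc, and $D(\lambda,t)\ge B^2e^{-o(n)}$ on its real diameter. By the Schwarz lemma, $D(\cdot,t)$ has no zeros on a concentric disc of radius $e^{-o(n)}$. The two branches $e_0\pm\sqrt D$ are holomorphic there. On the diameter their distance is much larger than the error in (\ref{real}), so the continuous function $f$ follows one of them. Taking this branch for $g_n$ gives a contradiction.
\end{proof}

Fix $j\ge1$, and put $\gamma=c_0/(4j)$ and $r_n=e^{-\gamma n}$. By the two constants theorem, $|g_{n+1}-g_n|\le Ce^{-c_0n/2}$ for $|\lambda-\lambda_0|\le r_{n+1}/4$. Cauchy's estimate gives
\[
|g_{n+1}^{(j)}-g_n^{(j)}|\le C_je^{-c_0n/4}\qquad\text{for }|\lambda-\lambda_0|\le r_{n+1}/8.
\]
Summing, we find that $|g_n^{(j)}|\le C_j$ for $|\lambda-\lambda_0|\le r_n/8$, with $C_j$ independent of $n$.

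Given a small $h>0$, choose $n$ with $r_{n+1}<8jh\le r_n$. The $j$-th difference of $f$ at $\lambda_0$ with step $h$ is then at most $C_jh^j+2^je^{-c_0n}\le C_j'h^j$. This bound is uniform in $\lambda_0$ and $f$. Hence the distributional derivative $f^{(j)}$ is bounded by $C_j'$ in the interior of $I$. As $j$ is arbitrary, the proof is complete. \qed

\section{Analyticity. Proof of Theorem \ref{analytic}}\label{ansec}

We may assume $\lambda_*>1$.

\subsection{Proof of the first part of Theorem \ref{analytic}}
Let $\Omega\subset\{|\lambda|>1\}$ be a closed disc of radius less than $1$ centered at $\lambda_*$. We take it so small that $L_1\le2L_0$ and $[L_0,L_1]\cap\mathcal R(\alpha,\nu)=\emptyset$. Take $c_0$ for $\Omega\cap\R$, and put $c=\min(c_0,L_0)/10$.

Let $n$ run through the powers of $8$. We will construct holomorphic functions $F_n$ on one disc $\D\subset\Omega$, centered at $\lambda_*$, with the following properties.
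\begin{enumerate}
\item[(a)] $|F_n-f|\le e^{-cn}$ on $\D\cap\R$.
\item[(b)] For every $\lambda\in\D$ there is a unit vector $\psi$, supported in $[-n,n]$, with $\|(H-F_n(\lambda))\psi\|\le e^{-cn}$ and $|\psi^T\psi|\ge e^{-cn/500}$.
\item[(c)] $|F_{8n}-F_n|\le e^{-cn/5}$ on $\D$.
\end{enumerate}
Their limit is then a holomorphic extension of $f$.

\begin{lemma}\label{step}
There is $n_1$, independent of $\D$, with the following property. If $n\ge n_1$ and the functions have been constructed on all scales from $\sqrt n/8$ to $n$, then $F_{8n}$ can be constructed.
\end{lemma}

This suffices. Indeed, take $n_1$ to be a large power of $8$, and set $F_n\equiv f(\lambda_*)$ on the scales from $\sqrt{n_1}/8$ to $n_1$. By Proposition \ref{approx} and continuity, (a)--(c) hold on these finitely many scales if $\D$ is small enough.

\begin{proof}[Proof of Lemma \ref{step}]
Suppose the assertion fails along a sequence $n\to\infty$, with discs $\D$ depending on $n$. Pass to a resonant or nonresonant subsequence.

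For $k\in[\sqrt n,n]$, use (b) on the scale belonging to $(k/8,k]$, together with (c). This shows that $(\lambda_0,F_n(\lambda_0),\theta)$ is $(n,c/50)$-centered for every $\lambda_0\in\D$. Apply Proposition \ref{main} at each $\lambda_0\in\D$, with $E_0=F_n(\lambda_0)$. Let $\lambda\in\D$ and $|\lambda-\lambda_0|<\rho$. By (b), $F_n(\lambda)$ cannot lie in the annulus in (1). By continuity it is enclosed by that annulus, and (\ref{capture}) gives
\begin{align}\label{old}
|\chi(F_n(\lambda))|\le e^{-cn+o(n)}.
\end{align}
By (a), the estimate (\ref{real}) also applies when $\lambda$ is real.

\emph{Nonresonant case.} Consider two centers $\lambda_0$ whose discs overlap. By (\ref{old}), both local eigenvalues $e(\lambda)$ are exponentially close to $F_n(\lambda)$ on the overlap. Restrict the eigenvector for one center to $[-3n/2,3n/2]$, and use it in (\ref{capture}) for the other. It follows that the two eigenvalues differ by at most $e^{-L_0n}$. Patching gives a holomorphic $F_{8n}$ on $\D$ that is within $e^{-L_0n+o(n)}$ of all of them. Now (a) follows from (\ref{real}), (b) from Proposition \ref{main}(2), and (c) from (\ref{old}).

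\emph{Resonant case.} Here $\delta/\mu\in\mathcal R(\alpha,\nu)$. So, for every $\lambda\in\Omega$, the two terms of $D(\lambda,t)$ have different exponential rates, and (\ref{split}) gives
\[
|D(\lambda,t)|^{1/2}=e^{-\omega(\lambda)n+o(n)},\qquad\omega(\lambda)=\min(\delta,\mu\ln|\lambda|)\le5L_1.
\]
In particular, the last assertion of Proposition \ref{main}(4) applies.

As before, compare two overlapping discs by using truncated eigenvectors in (\ref{capture}). Since the roots of $\chi$ are at least $e^{-6L_1n}$ apart, the two pairs of inner eigenvalues agree up to $e^{-ML_0n/2}$. Patch the local functions $e_0(\cdot,t)$ and $D(\cdot,t)$. The patched $D$ has no zeros on $\D$, so it has a holomorphic square root. This gives two holomorphic functions $e_0\pm\sqrt D$ on $\D$, which are within $e^{-30L_0n}$ of the two inner eigenvalues. By (\ref{real}) and continuity, $f$ follows one of them on $\D\cap\R$. Call that one $F_{8n}$. Then (a) holds. As $|m|\le5n$, restricting the corresponding eigenvector to $[-8n,8n]$ gives (b).

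By (\ref{old}), at each point $F_n$ is within $e^{-cn/2+o(n)}$ of one of the two branches. If $\max_\Omega\omega<c/2$, the branches are much farther apart than this. Then $F_n$ follows a single branch on all of $\D$, and by (a) that branch is $F_{8n}$. Otherwise $\min_\Omega\omega\ge c/4$, and $F_n$ is within $e^{-cn/4+o(n)}$ of both branches. In either case (c) holds.

Thus $F_{8n}$ exists for large $n$ in the subsequence, a contradiction.
\end{proof}

\subsection{Proof of the second part of Theorem \ref{analytic}}
Let $\delta=\ln\lambda_*\in\mathcal R(\alpha,\nu)$. Choose integers $m$, with $n=|m|\to\infty$, such that $\|\nu+m\alpha\|_\T=e^{-\delta n+o(n)}$. This is a resonant sequence with $\mu=1$ and $|t|=e^{-\delta n+o(n)}$. Suppose that $f$ extends holomorphically to a neighborhood of a closed disc $\Omega\subset\{|\lambda|>1\}$ centered at $\lambda_*$. We will produce a harmonic function that has a corner at $\lambda_*$.

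\emph{Step 1: after shrinking $\Omega$, $(\lambda,f(\lambda))\in\mathcal S$ for all $\lambda\in\Omega$.} Consider the transfer matrix across $[-k-1,k+1]$, at phase $\theta$ and energy $f(\lambda)$. Its entries are determinants of intervals containing $[-k,k]$. For real $\lambda$, Proposition \ref{approx} and (\ref{trial}) bound them by $\lambda^{2k}e^{-c_0k/2}$. On $\Omega$ they are at most $e^{Ck}$. By the two constants theorem, they are at most $|\lambda|^{2k}e^{-c_0k/4}$ on a smaller disc independent of $k$. As $L\ge\ln|\lambda|$, this rules out uniform hyperbolicity.

\emph{Step 2: two subharmonic functions.} Let $\Lambda=[a,b]$ be the interval given by Proposition \ref{main} at $(\lambda_*,f(\lambda_*))$, with $2M$ in place of $M$. At phase $\theta^*$ and energy $f(\lambda)$ we have $P_\Lambda=Q^+(\lambda)Q^-(\lambda)$, where $Q^\pm$ are the determinants on the even and odd subspaces. On each subspace, $H_\Lambda$ is a Jacobi matrix that agrees with the restriction of $H$ to half of $\Lambda$, apart from bounded changes in one row and column. So (\ref{upper}) and (\ref{trial}) hold for $Q^\pm$ too. The functions
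\[
h_n^\pm(\lambda)=\frac1n\ln|Q^\pm(\lambda)|-\frac{|\Lambda|}{2n}\ln|\lambda|
\]
are therefore subharmonic and at most $o(1)$ on $\Omega$.

At phase $\theta$, the function $\lambda^{-|\Lambda|}P_\Lambda$ is at most $e^{o(n)}$ on $\Omega$. By Proposition \ref{approx} and (\ref{trial}), it is at most $e^{-c_0Mn+o(n)}$ on the diameter. It is thus at most $t^2$ on the concentric open disc $\D$ of relative radius $1/4$. Next, $P_\Lambda$ at phase $\theta^*+\tau$ is even in $\tau$. By (\ref{upper}) and Cauchy's estimate, its values at $\tau=0$ and $\tau=t$ differ by at most $t^2|\lambda|^{|\Lambda|}e^{o(n)}$. Hence
\begin{align}\label{sum}
h_n^++h_n^-\le-2\delta+o(1)\qquad\text{on }\D.
\end{align}

\emph{Step 3: real couplings.} Fix $\lambda\in\D\cap\R$, and apply Proposition \ref{main} at $(\lambda,f(\lambda))$, with an interval contained in $\Lambda$. By (\ref{real}), $(f-e_0(\lambda,t))^2-D(\lambda,t)$ is exponentially smaller than $t^2$. Also $e_0(\lambda,t)-e_0(\lambda,0)=O(t^2e^{o(n)})$, and $f-e_0(\lambda,t)$ is exponentially small. Therefore
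\[
(f-e^+)(f-e^-)=(f-e_0(\lambda,0))^2-D(\lambda,0)=t^2\sigma(\lambda)(1+o(1)).
\]
Recall that $|e^+-e^-|=\lambda^{-n}e^{o(n)}$. If $\lambda\ge\lambda_*$, it follows that both distances $|f-e^\pm|$ equal $e^{-\delta n+o(n)}$. If $\lambda<\lambda_*$, the smaller one is at most $t^2\lambda^ne^{o(n)}$. Using the eigenvectors $u^\pm$, extended by zero, in (\ref{trial}) for $Q^\pm$, we obtain
\begin{align}\label{sides}
\begin{aligned}
\max_\pm h_n^\pm(\lambda)&\le-\delta+o(1)&&\text{if }\lambda>\lambda_*,\\
\min_\pm h_n^\pm(\lambda)&\le\ln\lambda-2\delta+o(1)&&\text{if }\lambda<\lambda_*.
\end{aligned}
\end{align}

\emph{Step 4: equality in (\ref{sum}) at $\lambda_*$.} Let $G=G_\Lambda$ at $(\lambda_*,f(\lambda_*),\theta^*)$. The computation in Step 3 applies to $\Lambda$ itself at $\lambda_*$, so $\|G\|=e^{\delta n+o(n)}$ by self-adjointness. Assume $m>0$, the other case being symmetric, and let $\ell=o(n)$ be as in the proof of Proposition \ref{main}.

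For $-7\ell\le y\le20\ell$, apply Lemma \ref{decay} to $G(\cdot,y)$ with $S=[-20\ell,m+8\ell]$. This gives $|G(y,b)|=|G(b,y)|\le\lambda_*^{-(b-m)}\|G\|e^{o(n)}$. Apply the lemma again to $G(\cdot,b)$, set equal to zero on $(20\ell,b]$, with $S=[-7\ell,b]$. This $S$ contains the singular sites, since by Lemma \ref{cluster} those near $0$ lie in $[-7\ell,7\ell]$. We get
\[
|P_\Lambda|^{-1}=|G(a,b)|\le\lambda_*^{-|\Lambda|+n}\|G\|e^{o(n)}=\lambda_*^{-|\Lambda|}e^{2\delta n+o(n)}.
\]
Thus $h_n^+(\lambda_*)+h_n^-(\lambda_*)\ge-2\delta-o(1)$.

By compactness (Section \ref{fn}), along a subsequence $h_n^\pm$ converge to subharmonic functions $h^\pm$, in $L^1_{\rm loc}(\D)$ and almost everywhere on $\D\cap\R$. By (\ref{sum}) and Step 4, $h^++h^-$ attains its maximum $-2\delta$ at $\lambda_*$. It is therefore constant, and both $h^\pm$ are harmonic. The first line of (\ref{sides}) now forces $h^+=h^-=-\delta$ for real $\lambda>\lambda_*$. By real analyticity, the same holds on all of $\D\cap\R$. This contradicts the second line of (\ref{sides}), since $\ln\lambda-2\delta<-\delta$ for $\lambda<\lambda_*$. \qed

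\section{Loss of smoothness. Proof of Theorem \ref{liou} and the second part of Theorem \ref{smooth}}\label{liousec}

\subsection{Preparation}
In this section $0<\lambda<1$. For a rational frequency $p/q$, put $\mu=\lambda^q$. By Chambers' formula (see \cite{avms}), the trace of the transfer matrix over a period is $Q(E,\lambda)-2\mu\cos2\pi q\theta$, where $Q$ is a polynomial. Let $N^{p/q}_\lambda$ be the IDS averaged over $\theta$. On the $(j+1)$-st band of the union of the spectra, $0\le j<q$, it follows that
\begin{align}\label{band}
N_\lambda^{p/q}(E)=\frac{j+\Phi(w_j(E,\lambda),\mu)}q,\qquad w_j=1+\tfrac12(-1)^{q-1-j}Q.
\end{align}
Here $\Phi(w,\mu)$ is the probability that $1-\cos a+\mu\cos b\le w$, for independent $a,b$ uniform on $[0,\pi]$.

\begin{lemma}\label{hove}
Let $\lambda_0$ lie in a compact subset of $(0,1)$, and put $\mu_0=\lambda_0^q$. For $\lambda=\lambda_0+x$, define $Y(x)$ by $\Phi(\mu+\mu_0Y(x),\mu)=\Phi(\mu_0,\mu_0)$. Fix $\gamma>0$. As $q\to\infty$, we have $|Y(x)|\le Cq|x|$ for $|x|\le e^{-\gamma q}$, and
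\[
\frac{Y(x)}x=-\frac4{\gamma\lambda_0}+o(1)\qquad\text{for }x=e^{-\gamma q}.
\]
\end{lemma}

\begin{proof}
With $z=w-\mu\cos b$, we have
\[
\partial_w\Phi=\frac1{\pi^2}\int_{\{b:\,0<z<2\}}\frac{db}{\sqrt{z(2-z)}}.
\]
In particular $\partial_w\Phi\ge c>0$ for $0\le w\le3\mu$. As $\mu,\xi\to0$,
\[
\partial_w\Phi(\mu(1+\xi),\mu)=\frac{1+O(\mu)}{\pi^2\sqrt{2\mu}}\int_0^\pi(\xi+1-\cos b)_+^{-1/2}\,db\sim\frac{\ln(1/|\xi|)}{2\pi^2\sqrt\mu}.
\]
Moreover $\Phi(\mu,\mu)=2\pi^{-2}\int_0^\pi\arcsin(\sqrt\mu\sin\frac b2)\,db$, so $\frac d{d\mu}\Phi(\mu,\mu)\sim2/(\pi^2\sqrt\mu)$. Therefore
\[
Y\ln(1/|Y|)\sim-4(\mu-\mu_0)/\mu_0\sim-4qx/\lambda_0,
\]
and both assertions follow.
\end{proof}

\subsection{Proof of Theorem \ref{liou}}
Fix a rational noninteger $s>1$ and an interval $I\subset(0,1)$ with rational endpoints, such that $l:=\max_I|\ln\lambda|<\frac{s-1}{2s}\beta(\alpha)$. By Baire's theorem, it is enough to find a dense $G_\delta$ set of levels for which $f\notin C^s(I)$. Choose $\beta'<\beta(\alpha)$ and $0<\gamma_0<\gamma_1<\gamma_2<\gamma_3$ with
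\begin{align}\label{gammas}
\gamma_3+l<\min(s\gamma_0,\beta'/2).
\end{align}
This is possible because $l/(s-1)+l<\beta(\alpha)/2$.

Take a sequence of approximants with $|\alpha-p/q|^{1/2}=o(\eta)$, where $\eta=e^{-\beta'q/2}$. Let $U_q$ be the set of levels
\[
\nu=\frac{j+\Phi(\lambda_0^q,\lambda_0^q)}q,
\]
where $0\le j<q$ and $\lambda_0$ ranges over the open middle third of $I$. It is open and $2/q$-dense in $[0,1]$. So the levels that belong to infinitely many $U_q$ form a dense $G_\delta$ set. Let $\nu$ be such a level, and suppose that $f\in C^s(I)$. Below, $q\to\infty$ along the values with $\nu\in U_q$, and $j,\lambda_0$ depend on $q$.

By (\ref{LE}) the Lyapunov exponent vanishes on the graph of $f$. Upper semicontinuity \cite{fu} gives, for each $\epsilon>0$ and large $q$, the bound $|Q|\le e^{\epsilon q}$ on a complex neighborhood of that graph independent of $q$. Hence each derivative of $Q$ is at most $e^{o(q)}$ within distance $\eta$ of the graph, and
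\[
g(\lambda)=w_j(f(\lambda),\lambda)-\lambda^q\qquad\text{satisfies}\qquad\|g\|_{C^s(I)}\le e^{o(q)}.
\]

Now compare the two frequencies on boxes of length $R=\lceil|\alpha-p/q|^{-1/2}\rceil$. The two matrices differ by $O(1/R)$ in norm. Their normalized counting functions, averaged over $\theta$, differ from the respective IDS by $O(1/R)$. Therefore
\[
N_\lambda^{p/q}(E-\eta)-\eta\le N_\lambda(E)\le N_\lambda^{p/q}(E+\eta)+\eta.
\]
So there is $E'$ with $|E'-f(\lambda)|\le\eta$ and $|N^{p/q}_\lambda(E')-\nu|\le\eta$. Put $h=e^{-\gamma_0q}$. Since $q\eta=o(\mu_0)$, the point $E'$ lies in the $(j+1)$-st band. By (\ref{band}) and the lower bound on $\partial_w\Phi$,
\[
g(\lambda_0+x)=\mu_0Y(x)+O(\eta e^{o(q)})\qquad\text{for }|x|\le h.
\]
Replace $g$ by its Taylor polynomial at $\lambda_0$, and use (\ref{gammas}). We obtain a polynomial $P$ of degree less than $s$ with
\[
|Y-P|\le(h^s+\eta)e^{o(q)}/\mu_0\le e^{-\gamma_3q}\qquad\text{on }[-h,h].
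\]
By Lemma \ref{hove}, $|P|\le Cqh$ on $[-h,h]$, and so $|P''|\le Cq/h$ by Markov's inequality. As $Y(0)=0$, it follows that $Y(x)/x=P'(0)+o(1)$ both at $x=e^{-\gamma_1q}$ and at $x=e^{-\gamma_2q}$. This contradicts Lemma \ref{hove}, because $\gamma_1\ne\gamma_2$.

By duality the same levels serve for $\lambda>1$. This proves Theorem \ref{liou}, and with it the second part of Theorem \ref{smooth}. \qed

\end{document}
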